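\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\def\mf{\mathfrak}
\def\mc{\mathcal}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\la{\lambda}
\def\ga{\gamma}
\def\te{\theta}
\def\ep{\epsilon}
\def\vp{\varphi}
\def\ka{\kappa}

\title{The sharp coexistence threshold in a generalized diffusive predator-prey model with large saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the prey growth rates $\la$ for which the heterogeneous predator-prey model of L\'opez-G\'omez and Mu\~noz-Hern\'andez has a coexistence state, when the amplitude $\ga$ of the saturation is large. They are exactly the $\la\geq\la_T$, where $\la_T$ is the turning point of the component that bifurcates from the prey-free state. There are at least two coexistence states on the whole open interval between $\la_T$ and the bifurcation value, and the sharp asymptotic behavior of $\la_T$ is found. These results need no assumption on the set where the saturation vanishes. Exact multiplicity and stability results are also proved. Finally, in every habitat, an example shows that without the restriction on $\ga$ the set of admissible $\la$ can be disconnected, with an isola of coexistence states to the left of $\la_T$. Together, these results answer a question posed by those authors.
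\end{abstract}

\section{Introduction}

The subject of this paper is the spatially heterogeneous predator-prey model
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
\mf L_1u=\la u-a(x)u^2-b(x)\dfrac{uv}{1+\ga m(x)u}&\quad\text{in }\Om,\\[9pt]
\mf L_2v=\mu v-d(x)v^2+c(x)\dfrac{uv}{1+\ga m(x)u}&\quad\text{in }\Om,\\[9pt]
\mf B_1u=\mf B_2v=0&\quad\text{on }\partial\Om,
\end{array}\right.
\end{equation}
posed in a bounded $\mc C^2$ domain $\Om\subset\R^N$. For $\ka=1,2$, the operator
\[
\mf L_\ka=-\operatorname{div}(A_\ka\nabla)+\langle b_\ka,\nabla\rangle+c_\ka
\]
is uniformly elliptic, with $A_\ka$ symmetric and Lipschitz, and $b_\ka,c_\ka$ bounded. The boundary splits into two disjoint closed sets $\Gamma_0^\ka$ and $\Gamma_1^\ka$. On the first, $\mf B_\ka$ is the Dirichlet operator. On the second, it is the co-normal Robin operator $\partial_{\nu_\ka}+\beta_\ka$, with $\beta_\ka$ of any sign. The functions $a,b,c,d,m$ are continuous in $\bar\Om$, with
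\begin{equation}\label{1.2}
a,d>0\quad\text{and}\quad b,c,m\geq0\quad\text{in }\bar\Om,\qquad bm\not\equiv0.
\end{equation}
The parameter $\ga>0$ is the amplitude of the saturation. A \emph{coexistence state} is a solution with $u>0$ and $v>0$ in $\Om$.

We write $\sigma_0[\mf L_\ka+V]$ for the principal eigenvalue of $\mf L_\ka+V$ under the boundary condition $\mf B_\ka$, and we fix $\mu>\sigma_0[\mf L_2]$. Then \eqref{1.1} has a unique prey-free state $(0,\te)$ with $\te>0$. Let $\chi$ be the characteristic function of $m^{-1}(0)$, and set
\[
\vp_0:=\sigma_0[\mf L_1+\chi b\te],\qquad \Phi:=\sigma_0[\mf L_1+b\te].
\]
The last condition in \eqref{1.2} is equivalent to $\vp_0<\Phi$. An unbounded component $\mathscr C_\ga$ of coexistence states bifurcates from $(0,\te)$ at $\la=\Phi$. We denote by $\la_T=\la_T(\ga)$ the infimum of $\la$ over $\mathscr C_\ga$.

In this generality, \eqref{1.1} is due to L\'opez-G\'omez and Mu\~noz-Hern\'andez \cite{LM21}. In \cite{LM24} they assume that $m^{-1}(0)\subset\Om$ is the closure of a $\mc C^2$ open set with finitely many components. Their main theorem, \cite[Th.~5.1]{LM24}, fixes $\la^*\in(\vp_0,\Phi)$. It states that, for $\ga$ above a constant depending on $\la^*$, one has $\la_T<\la^*$ and there are at least two coexistence states for $\la\in[\la^*,\Phi)$. The proof perturbs a bounded piece of the solution set of the limiting equation for $\ga u$, so it does not reach the turning point. Whether coexistence states can exist for $\la<\la_T$ is left as an open problem in \cite[Rem.~5.1]{LM24}.

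More is known for special models. With constant coefficients and the Dirichlet Laplacian, \eqref{1.1} was studied by Casal, Eilbeck and L\'opez-G\'omez \cite{CEL}. For that model and large $\ga$, Du and Lou \cite{DL97} obtained the existence threshold, together with multiplicity, exact multiplicity and stability results. These are the prototypes of Theorems \ref{th4.1} and \ref{th5.1}, and no novelty is claimed in that case. The Neumann counterpart is treated in \cite{DL01}. Recently, Kuto, L\'opez-G\'omez and Mu\~noz-Hern\'andez \cite{KLM} considered the Neumann problem in an interval with $b,d,m$ constant. For large $\mu$, suitable fixed $\la\in(\vp_0,\Phi)$ and large $\ga$, they found arbitrarily many coexistence states.

Our first result, Theorem \ref{th4.1}, assumes only \eqref{1.2}. For large $\ga$, it shows that \eqref{1.1} has a coexistence state if and only if $\la\geq\la_T$, and that $\mathscr C_\ga$ contains at least two for \emph{every} $\la\in(\la_T,\Phi)$. Moreover,
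\[
\la_T(\ga)-\vp_0\sim\min_{s\geq0}\{\mc As+H(\ga s)\}\qquad\text{as }\ga\uparrow\infty,
\]
with the explicit constant $\mc A$ and function $H$ of \eqref{2.3}. This quantity has order $\ga^{-1/2}$ if $m>0$ in $\bar\Om$. It has order $\ga^{-1/(1+\alpha)}$ if $b>0$ and $m$ vanishes to order $\alpha>1$ at the edge of a smooth patch.

Theorem \ref{th5.1} counts the coexistence states when $m>0$ on $\partial\Om$, which is part of the setting of \cite{LM24}. If, for instance, $c$ is bounded by a multiple of $b$, there is exactly one at $\la=\la_T$. There are then exactly two, one stable and one unstable, for $\la_T<\la\leq\vp_0+\delta$, with $\delta>0$ independent of $\ga$. For arbitrary $b$ and $c$ the count holds outside a window of length $o(\la_T-\vp_0)$, and Proposition \ref{pr5.1} shows that this window cannot be removed. By \cite{KLM}, the count does not extend up to $\Phi$ in general. We give a condition under which it does.

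One would like $\la_T$ to be the coexistence threshold whenever the bifurcation at $\Phi$ is subcritical, whatever the size of $\ga$. Theorem \ref{th6.1} disproves this in every domain, already for the Neumann Laplacian. Under all the hypotheses of \cite{LM24}, there can be values $\la_1<\la_2<\la_T$ with a coexistence state at $\la_1$ and none at $\la_2$. Thus the answer to the question of \cite[Rem.~5.1]{LM24} is negative once $\ga$ exceeds a constant depending on the coefficients, and affirmative without this restriction. We do not know whether such a gap can occur when all the coefficients are constant.

The paper is arranged as follows. Section \ref{sec2} contains the linear theory and a priori estimates uniform in $\ga$. Section \ref{sec3} parametrizes all coexistence states with $\la$ near $\vp_0$, by treating the sizes of $u$ and of $\ga u$ as independent parameters. Section \ref{sec4} proves the threshold theorem, Section \ref{sec5} deals with exact multiplicity and stability, and Section \ref{sec6} constructs the example.

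\section{Preliminaries}\label{sec2}

Fix a finite $p>\max\{N,2\}$ and let $W_\ka:=\{z\in W^{2,p}(\Om):\mf B_\ka z=0\}$, which embeds compactly in $\mc C^1(\bar\Om)$. Integrals are over $\Om$ unless otherwise stated, and $\|\cdot\|_q$ is the norm of $L^q(\Om)$. Constants $C$ do not depend on $\ga$ or on the solution considered, and $f\asymp g$ means $g/C\leq f\leq Cg$. A function $\phi\in W_\ka$ is \emph{strongly positive} if it is positive in $\Om\cup\Gamma_1^\ka$ and has negative outward normal derivative on $\Gamma_0^\ka$. In that case,
\begin{equation}\label{2.1}
|z|\leq C\|z\|_{\mc C^1(\bar\Om)}\,\phi\qquad\text{for all }z\in W_\ka.
\end{equation}
As in \cite[Sect.~2]{LM24}, we use the $W^{2,p}$ theory of $(\mf L_\ka,\mf B_\ka)$, which is classical for Lipschitz $\beta_\ka$, and the next two standard results (see \cite{LG13} and \cite{FKLM}).

\begin{theorem}\label{th2.1}
Let $V\in L^\infty(\Om)$ and $S:=\mf L_\ka+V$.
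\begin{enumerate}
\item[\rm(a)] $S:W_\ka\to L^p(\Om)$ is Fredholm of index zero. The eigenvalue $\sigma_0[S]$ is algebraically simple and strictly increasing in $V$, and all other eigenvalues have larger real part. It is the only eigenvalue with a nonnegative eigenfunction, and this eigenfunction is strongly positive. The adjoint principal eigenfunction is bounded, continuous and positive in $\Om$.
\item[\rm(b)] If $\sigma_0[S]>0$, then $S^{-1}$ preserves the order, and $\|z\|_q\leq C\|Sz\|_r$ for all $z\in W_\ka$ whenever
\begin{equation}\label{2.2}
1\leq r\leq q\leq\infty,\qquad 1/r-1/q\leq1/p.
\end{equation}
\end{enumerate}
\end{theorem}

For $(r,q)=(p,\infty)$, the last estimate follows from the Sobolev embedding. For $(r,q)=(1,p')$, it is dual to the De Giorgi--Stampacchia bound for weak solutions of the adjoint problem. The remaining cases follow by interpolation.

\begin{theorem}\label{th2.2}
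Let $V\in L^\infty(\Om)$ and let $\xi\in\mc C(\bar\Om)$ be positive. The equation $(\mf L_\ka+V)z=\varrho z-\xi z^2$ has a positive solution in $W_\ka$ if and only if $\varrho>\sigma_0[\mf L_\ka+V]$. This solution is unique and strongly positive. It lies above every positive subsolution and below every positive supersolution.
\end{theorem}

Set
\[
S_1:=\mf L_1+\chi b\te-\vp_0,\qquad S_2:=\mf L_2+2d\te-\mu.
\]
Then $\sigma_0[S_1]=0$ and $\sigma_0[S_2]>\sigma_0[\mf L_2+d\te-\mu]=0$. Let $\psi$ and $\psi^*$ be positive principal eigenfunctions of $S_1$ and of its adjoint, with $\int\psi\psi^*=1$. Put $\zeta:=S_2^{-1}(\chi c\te\psi)\geq0$ and
\begin{equation}\label{2.3}
\mc A:=\int(a\psi+\chi b\zeta)\psi\psi^*>0,\qquad
H(t):=\int_{\{m>0\}}\frac{b\te\psi\psi^*}{1+tm\psi},\quad t\geq0.
\end{equation}
The function $H$ is positive, decreasing and convex, and it tends to $0$ at infinity.

\begin{lemma}\label{le2.1}
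Let $\xi\in W_1$ satisfy $\int\xi\psi^*=0$. Then $\|\xi\|_{W_1}\leq C\|S_1\xi\|_p$. Moreover, $\|\xi\|_q\leq C\|S_1\xi\|_r$ under \eqref{2.2}.
\end{lemma}

\begin{proof}
The first estimate follows from Theorem \ref{th2.1}(a). Let $R:=(S_1+1)^{-1}$ and $f:=S_1\xi$. For an integer $n\geq p$, write $\xi=\sum_{j=1}^nR^jf+R^n\xi$. Theorem \ref{th2.1}(b) bounds the sum. Since $\int(R^n\xi)\psi^*=0$ and $S_1R^n\xi=R^nf$, we also have $\|R^n\xi\|_{W_1}\leq C\|R^nf\|_p\leq C\|f\|_1$.
\end{proof}

To each coexistence state we attach
\[
s:=\int u\psi^*,\qquad t:=\ga s,\qquad z:=\frac us,\qquad y:=\frac{v-\te}s,\qquad g:=\frac1{1+tmz}.
\]
Note that $\chi\leq g\leq1$. In these variables, \eqref{1.1} reads
\begin{equation}\label{2.4}
\left\{\begin{array}{l}
S_1z=(\la-\vp_0)z-s(az+byg)z-b\te z(g-\chi),\\[2pt]
S_2y=c(\te+sy)zg-sdy^2,\\[2pt]
\int z\psi^*=1.
\end{array}\right.
\end{equation}
Testing the first equation with $\psi^*$ gives
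\begin{equation}\label{2.5}
\la-\vp_0=s\int(az+byg)z\psi^*+\int_{\{m>0\}}b\te zg\psi^*.
\end{equation}

\begin{lemma}\label{le2.2}
Fix $\bar\la\in\R$. For all $\ga>0$, every coexistence state with $\la\leq\bar\la$ satisfies
\[
s+\|z\|_{W_1}+\|y\|_{W_2}\leq C,\qquad z\asymp\psi,\qquad y\geq0,
\]
and
\begin{equation}\label{2.6}
\la-\vp_0\asymp s+H(t).
\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{th2.2} gives first $u\leq C$, and then $\te\leq v\leq C$. Thus $V:=au+bvg\geq\chi b\te$ is uniformly bounded, and $\la=\sigma_0[\mf L_1+V]\geq\vp_0$. Hence the functions $u/\|u\|_\infty$ are bounded in $W_1$. Any $\mc C^1$ limit of them is a nonnegative eigenfunction of $\mf L_1+V_\infty$, for some weak-$*$ limit $V_\infty$ of the potentials. So it is strongly positive. By \eqref{2.1}, $u/\|u\|_\infty\asymp\psi$. Therefore $s\asymp\|u\|_\infty$, and the claims on $s$ and $z$ follow.

The second equation of \eqref{2.4} gives $S_2y\leq C$. So $0\leq y\leq C$, and then $\|y\|_{W_2}\leq C$. Finally, \eqref{2.6} follows from \eqref{2.5}.
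\end{proof}

For fixed $\ga$, adjoin the point $(\Phi,0,\te)$ to the set of triples $(\la,u,v)$ with $(u,v)$ a coexistence state. Let $\bar{\mathscr C}_\ga$ be the component of this point, and put $\mathscr C_\ga:=\bar{\mathscr C}_\ga\setminus\{(\Phi,0,\te)\}$. Up to the scaling of $u$, this is the component $\mathscr C^+_{1/\ga}$ of \cite{LM24}. The next fact is known. We include a proof to show that the shape of $m^{-1}(0)$ plays no role in it.

\begin{lemma}\label{le2.3}
For every $\ga>0$, $\la$ is unbounded above on $\mathscr C_\ga$.
\end{lemma}

\begin{proof}
We use the following theorem of Dancer \cite{Da73} (see also \cite[Sect.~18]{Am76}). Let $P$ be the positive cone of $\mc C(\bar\Om)$. Let $T:P\to P$ be completely continuous, with $T(u)=T_0u+o(\|u\|_\infty)$ at $0$ for a compact positive linear operator $T_0$. Suppose that the spectral radius $r_0$ of $T_0$ is positive and is the only eigenvalue with an eigenvector in $P$. Then $(1/r_0,0)$ lies in an unbounded component of
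\[
\{(\tau,u):\tau>0,\ u\in P\setminus\{0\},\ u=\tau T(u)\}\cup\{(1/r_0,0)\}.
\]

For $u\in P$, the second equation of \eqref{1.1} has a unique positive solution $v[u]\geq\te$. It is bounded for bounded $u$ and, by uniqueness, continuous in $u$. Take $e>-\sigma_0[\mf L_1]$ and
\[
T(u):=\Big(\mf L_1+e+au+\frac{bv[u]}{1+\ga mu}\Big)^{-1}u.
\]
The theorem applies with $T_0=(\mf L_1+e+b\te)^{-1}$, $1/r_0=\Phi+e$ and $\tau=\la+e$. Thus $\bar{\mathscr C}_\ga$ is unbounded, and Lemma \ref{le2.2} concludes the proof.
\end{proof}

\section{The coexistence states near $\la=\vp_0$}\label{sec3}

We now regard $s$ and $t$ as independent parameters in \eqref{2.4}, and we allow $t=\infty$ by setting $g:=\chi$. Unless otherwise stated, $o(\cdot)$ refers to the limit $(s,t)\to(0,\infty)$, with no relation between the two rates.

\begin{theorem}\label{th3.1}
For all sufficiently small $s_0>0$ and sufficiently large $t_0$, there are $\delta\in(0,\Phi-\vp_0)$ and a continuous family of solutions of \eqref{2.4},
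\[
(\Lambda,Z,Y):[0,s_0]\times[t_0,\infty]\to\R\times W_1\times W_2,
\]
analytic for $t<\infty$ and equal to $(\vp_0,\psi,\zeta)$ at $(0,\infty)$, with the following properties.
\begin{enumerate}
\item[\rm(a)] If $s>0$ and $t<\infty$, then $(sZ,\te+sY)$ is a coexistence state for $\la=\Lambda(s,t)$ and $\ga=t/s$.
\item[\rm(b)] For any $\ga>0$, every coexistence state with $\la\leq\vp_0+\delta$ has this form, with $s<s_0$ and $t>t_0$.
\item[\rm(c)] $\Lambda(s,t)-\vp_0=(1+o(1))(\mc As+H(t))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{2.1}, $z\geq\psi/2$ for $z$ in a ball of $W_1$ centered at $\psi$. There,
\[
0\leq g^2-\chi\leq g-\chi\leq\frac{1-\chi}{1+tm\psi/2},
\]
and the right-hand side tends to $0$ in $L^p(\Om)$ as $t\uparrow\infty$. Consider the map into $L^p\times L^p\times\R$ whose zeros are the solutions of \eqref{2.4}. Since $\partial_z(zg)=g^2$, this map and its derivative in $(\la,z,y)$ are continuous up to $t=\infty$. The map is analytic for finite $t$. At $(s,t)=(0,\infty)$ it vanishes at $(\vp_0,\psi,\zeta)$, with derivative
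\[
(\ell,\xi,\eta)\mapsto\Big(S_1\xi-\ell\psi,\ S_2\eta-\chi c\te\xi,\ \int\xi\psi^*\Big).
\]
This is an isomorphism by Theorem \ref{th2.1}. The implicit function theorem, with parameters in a metric space, gives the family and its local uniqueness. Part (a) follows from \eqref{2.1}.

For (b), take any sequence of coexistence states, with arbitrary $\ga_n$, such that $\la_n\to\vp_0$. By Lemma \ref{le2.2}, $s_n\to0$, $t_n\to\infty$ and $g_n\to\chi$ in $L^p(\Om)$. Then \eqref{2.4} and Lemma \ref{le2.1} give $z_n\to\psi$ in $W_1$ and $y_n\to\zeta$ in $W_2$. By local uniqueness, these states eventually belong to the family. This proves (b).

In \eqref{2.5}, the first integral tends to $\mc A$. By \eqref{2.1}, $Z/\psi\to1$ uniformly, so the second integral is $(1+o(1))H(t)$. This proves (c).
\end{proof}

For large $\ga$, the restriction of the family to $t=\ga s$ is an analytic arc $\Sigma_\ga$ of coexistence states of \eqref{1.1}. Along it,
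\[
\la=\la_\ga(s):=\Lambda(s,\ga s),\qquad s\in I_\ga:=[t_0/\ga,s_0].
\]
By parts (b) and (c),
\begin{equation}\label{3.1}
\la_\ga>\vp_0+\delta\ \text{ at both ends of }I_\ga,\qquad \lim_{\ga\uparrow\infty}\la_\ga(\ga^{-1/2})=\vp_0.
\end{equation}

\section{A sharp existence and multiplicity result}\label{sec4}

The following theorem requires only \eqref{1.2} and $\mu>\sigma_0[\mf L_2]$.

\begin{theorem}\label{th4.1}
There are $\ga_0,\delta>0$ such that, for every $\ga\geq\ga_0$, one has $\vp_0<\la_T<\vp_0+\delta<\Phi$ and the following hold.
\begin{enumerate}
\item[\rm(a)] Problem \eqref{1.1} has a coexistence state if and only if $\la\geq\la_T$. The $\la$-projection of $\mathscr C_\ga$ is $[\la_T,\infty)$.
\item[\rm(b)] For every $\la\in(\la_T,\Phi)$, $\mathscr C_\ga$ contains at least two coexistence states.
\item[\rm(c)] All coexistence states with $\la\leq\vp_0+\delta$ lie on a single analytic arc contained in $\mathscr C_\ga$.
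\end{enumerate}
Moreover, with $G_\ga(s):=\mc As+H(\ga s)$,
\begin{equation}\label{4.1}
\lim_{\ga\uparrow\infty}\frac{\la_T(\ga)-\vp_0}{\min_{s\geq0}G_\ga(s)}=1.
\end{equation}
\end{theorem}

\begin{proof}
Let $P_\ga$ be the point of $\Sigma_\ga$ with $s=\ga^{-1/2}$. We show that, for large $\ga$, it divides $\bar{\mathscr C}_\ga$ into two connected pieces. Recall that $s=\int u\psi^*$, and consider the relatively closed sets
\[
\mathscr D^-:=\bar{\mathscr C}_\ga\cap\{s\leq\ga^{-1/2}\text{ and }\la\leq\Phi+1\},\qquad
\mathscr D^+:=\bar{\mathscr C}_\ga\cap\{s\geq\ga^{-1/2}\text{ or }\la\geq\Phi+1\}.
\]
They cover $\bar{\mathscr C}_\ga$. The first contains $(\Phi,0,\te)$, and $\la$ is unbounded on the second by Lemma \ref{le2.3}. By connectedness, they meet.

By Lemma \ref{le2.2}, a coexistence state with $\la\leq\Phi+1$ satisfies
\[
\la=\sigma_0[\mf L_1+au+bvg]\leq\Phi+Cs.
\]
Hence, for large $\ga$, $\la<\Phi+1$ on $\mathscr D^-$, and a common point of the two sets must have $s=\ga^{-1/2}$. By \eqref{2.6}, such a point has
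\[
\la-\vp_0\leq C\big(\ga^{-1/2}+H(\ga^{1/2})\big)<\delta,
\]
so it equals $P_\ga$ by Theorem \ref{th3.1}(b). Thus $\mathscr D^-\cap\mathscr D^+=\{P_\ga\}$. In particular $\Sigma_\ga\subset\mathscr C_\ga$, which proves (c). Moreover, two closed sets with connected union and a single common point are both connected. Therefore the $\la$-projections of $\mathscr D^-$ and $\mathscr D^+$ contain $[\la_\ga(\ga^{-1/2}),\Phi]$ and $[\la_\ga(\ga^{-1/2}),\infty)$, respectively.

By (c) and \eqref{3.1}, $\min_{I_\ga}\la_\ga$ is the least $\la$ for which \eqref{1.1} has any coexistence state. Hence
\begin{equation}\label{4.2}
\la_T=\min_{I_\ga}\la_\ga\in(\vp_0,\vp_0+\delta).
\end{equation}
By \eqref{3.1}, $\la_\ga$ takes each value in $(\la_T,\vp_0+\delta]$ at least twice. For $\la\in(\vp_0+\delta,\Phi)$, each of $\mathscr D^\pm$ contains a coexistence state other than $P_\ga$, so these two states are distinct. This proves (a) and (b).

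It remains to prove \eqref{4.1}. Since $G_\ga(\ga^{-1/2})\to0$, a minimizer $s$ of $G_\ga$ satisfies $(s,\ga s)\to(0,\infty)$ as $\ga\uparrow\infty$. By \eqref{2.6} and \eqref{3.1}, so does a minimizer of $\la_\ga$. Theorem \ref{th3.1}(c), applied at these two points, gives the upper and the lower bound in \eqref{4.1}.
\end{proof}

\begin{corollary}\label{co4.1}
Let $J:=\int_{\{m>0\}}b\te\psi^*/m\in(0,\infty]$. Then
\[
\lim_{\ga\uparrow\infty}\sqrt\ga\,(\la_T-\vp_0)=2\sqrt{\mc AJ}.
\]
Suppose further that $m\asymp\operatorname{dist}(\cdot,\Om_0)^\alpha$, where $\alpha>0$ and $\Om_0$ is a nonempty $\mc C^2$ open set with $\bar\Om_0\subset\Om$. If $b\not\equiv0$ on $\partial\Om_0$, then, for large $\ga$,
\[
\la_T-\vp_0\asymp\begin{cases}\ga^{-1/2}&\text{if }\alpha<1,\\ \ga^{-1/2}(\log\ga)^{1/2}&\text{if }\alpha=1,\\ \ga^{-1/(1+\alpha)}&\text{if }\alpha>1.\end{cases}
\]
\end{corollary}

\begin{proof}
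By monotone convergence, $tH(t)\uparrow J$. Hence $\min G_\ga\leq2\sqrt{\mc AJ/\ga}$. At a minimizer we have $t=\ga s\to\infty$ and $G_\ga(s)\geq2\sqrt{\mc A\,tH(t)/\ga}$. This gives the limit.

Under the further hypotheses, $H(t)\asymp\int_0^1(1+tr^\alpha)^{-1}\,dr$. For large $t$ this has order $t^{-1}$, $t^{-1}\log t$ and $t^{-1/\alpha}$ in the three cases. Minimizing $\mc At/\ga+H(t)$ gives the stated orders.
\end{proof}

\section{Exact multiplicity and stability}\label{sec5}

The linearization of \eqref{1.1} at a coexistence state is
\[
\mathscr L:=\begin{pmatrix}M_1&bug\\-cvg^2&M_2\end{pmatrix},\qquad
\begin{array}{l}M_1:=\mf L_1+2au+bvg^2-\la,\\[2pt] M_2:=\mf L_2+2dv-cug-\mu.\end{array}
\]
We call the state \emph{stable} if all eigenvalues of $\mathscr L$ have positive real part. We call it a \emph{saddle} if this holds with the exception of one simple negative eigenvalue.

\begin{theorem}\label{th5.1}
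Suppose that $m>0$ on $\partial\Om$. Then there is $\delta>0$ such that the following hold for all sufficiently large $\ga$.
\begin{enumerate}
\item[\rm(a)] There is $\la_T^+\geq\la_T$, with $\la_T^+-\la_T=o(\la_T-\vp_0)$ as $\ga\uparrow\infty$, such that \eqref{1.1} has exactly two coexistence states for each $\la\in(\la_T^+,\vp_0+\delta]$. One is stable and the other is a saddle.
\item[\rm(b)] Assume that, for some $C>0$, one of the following conditions holds:
\[
\text{\rm(i)}\ \ c\leq Cb\ \text{ on }\{0<m<1/C\};\qquad
\text{\rm(ii)}\ \ -H'(t)\leq CtH''(t)\ \text{ for }t\geq1.
\]
Then $\la_T^+=\la_T$. At $\la=\la_T$ there is exactly one coexistence state, and it is a quadratic turning point.
\item[\rm(c)] Assume that $\chi b=0$ a.e.\ or $\chi c=0$ a.e. Then there is a stable coexistence state for every $\la\in(\la_T^+,\Phi)$. Assume in addition that $\mf L_1$ has no drift term and that $\Phi$ does not exceed the second eigenvalue $\sigma_1[\mf L_1+\chi b\te]$. Then there are exactly two coexistence states for every such $\la$.
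\end{enumerate}
\end{theorem}

Condition (i) holds whenever $b>0$ on $m^{-1}(0)$, however irregularly $m$ vanishes. The scheme for (b), which is to show that all degenerate solutions are turning points in the same direction, and the use of two limiting problems in (c), follow Du and Lou \cite{DL97}. The difficulty here is that $g$ need not converge uniformly. We therefore measure the errors in integral norms, against the derivatives of $H$.

Put $g_0:=1/(1+tm\psi)$, $\omega:=b\te\psi$, and
\[
h_j:=\int\omega g_0(1-g_0)^j\psi^*\quad(j=1,2),\qquad \rho:=s+\|b(g_0-\chi)\|_p=o(1).
\]
Then $h_1=-tH'(t)$ and $2h_2=t^2H''(t)$. Restricting the integral to a ball where $bm>0$ gives the first of the following estimates, and the Cauchy--Schwarz inequality gives the second:
\begin{equation}\label{5.1}
h_1\geq h_2\geq\frac1{Ct},\qquad h_1^2\leq H(t)h_2=o(h_2).
\end{equation}
We also have
\begin{equation}\label{5.2}
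\|\omega g_0(1-g_0)^j\|_1\leq Ch_j,\qquad \|b\te g_0^2(1-g_0)\|_2^2\leq Ch_2.
\end{equation}
Indeed, in a collar of $\partial\Om$ we have $m\geq1/C$, so $\psi g_0\leq C/t$ and $g_0\leq C/(1+t\operatorname{dist}(\cdot,\partial\Om))$. Thus the collar contributes at most $C/t$ to each left-hand side. Outside the collar, $\psi$ and $\psi^*$ are bounded away from zero.

Along the family of Theorem \ref{th3.1}, system \eqref{2.4} and Lemma \ref{le2.1} give $|\la-\vp_0|+\|z-\psi\|_{W_1}\leq C\rho$. By \eqref{2.1}, uniformly in $\Om$,
\begin{equation}\label{5.3}
z,\ v,\ g,\ 1-g\quad\text{equal}\quad\psi,\ \te,\ g_0,\ 1-g_0\quad\text{up to factors }1+O(\rho).
\end{equation}
Consequently $M_1=S_1+Q$ with $\|Q\|_p\leq C\rho$, and $M_2-S_2$ is $O(s)$ in $L^\infty(\Om)$. In the rest of this section we decrease $s_0$ and increase $t_0$ whenever necessary, and $\delta$ is the corresponding constant of Theorem \ref{th3.1}.

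\begin{lemma}\label{le5.1}
Let $\xi\in W_1$ and $\ell\in\R$ satisfy $M_1\xi=\ell z+f$ and $\int\xi\psi^*=0$. Define $r$ by $1/r=1/2+1/p$. Then
\[
\|\xi\|_{W_1}\leq C\|f\|_p,\quad\|\xi\|_2\leq C\|f\|_r,\quad\|\xi\|_{p'}\leq C\|f\|_1,\quad
\Big|\ell+\int f\psi^*\Big|\leq C\rho\|f\|_1.
\]
\end{lemma}

\begin{proof}
We have $S_1\xi=\ell z+f-Q\xi$, and hence $\ell=\int(Q\xi-f)\psi^*$. By H\"older's inequality,
\[
\|Q\xi\|_p\leq C\rho\|\xi\|_{W_1},\qquad\|Q\xi\|_r\leq C\rho\|\xi\|_2,\qquad\|Q\xi\|_1\leq C\rho\|\xi\|_{p'}.
\]
Applying Lemma \ref{le2.1} and absorbing these terms gives the first three estimates. The fourth follows from the third.
\end{proof}

Primes on $\la_\ga,z,u,v$ denote derivatives with respect to $s$ along $\Sigma_\ga$, where $t=\ga s$.

\begin{lemma}\label{le5.2}
Let $K(t):=\int\chi b\psi\psi^*\,S_2^{-1}[c\te\psi(g_0^2-\chi)]$, which tends to $0$ as $t\uparrow\infty$. Then
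\begin{equation}\label{5.4}
s\la_\ga'(s)=(\mc A+K(t))s-h_1+O\big(\rho(s+h_1)\big).
\end{equation}
The corresponding coexistence state is stable if $\la_\ga'(s)>0$, and a saddle if $\la_\ga'(s)<0$.
\end{lemma}

\begin{proof}
Let $\xi:=sz'$. Then $\int\xi\psi^*=0$, $u'=z+\xi$ and $s(zg)'=g^2\xi-zg(1-g)$. Differentiating the equations
\begin{equation}\label{5.5}
\mf L_1z+saz^2+bvzg=\la z,\qquad \mf L_2v=\mu v-dv^2+scvzg
\end{equation}
gives
\[
M_1\xi=s\la_\ga'z+f_1,\qquad M_2v'=cvg^2(z+\xi),\qquad f_1:=bvzg(1-g)-saz^2-sbzgv'.
\]
The second equation yields $\|v'\|_{W_2}\leq C(1+\|\xi\|_{W_1})$. Lemma \ref{le5.1} yields $\|\xi\|_{W_1}\leq C(\rho+s\|v'\|_\infty)$. Hence
\begin{equation}\label{5.6}
\|\xi\|_{W_1}\leq C\rho,\qquad\|v'-S_2^{-1}(c\te\psi g_0^2)\|_{W_2}\leq C\rho.
\end{equation}
By \eqref{5.2}, \eqref{5.3} and \eqref{5.6}, $\|f_1\|_1\leq C(s+h_1)$, and $-\int f_1\psi^*$ has the form of the right-hand side of \eqref{5.4}. So Lemma \ref{le5.1} proves \eqref{5.4}.

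As an operator from $W_1\times W_2$ to $L^p\times L^p$, $\mathscr L$ converges in norm to
\[
\mathscr L_0:=\begin{pmatrix}S_1&0\\-\chi c\te&S_2\end{pmatrix}.
\]
Zero is an algebraically simple eigenvalue of $\mathscr L_0$, with spectral projection $\Pi_0(f,\tilde f)=(\int f\psi^*)(\psi,\zeta)$. All its other eigenvalues have positive real part. The coefficients of $\mathscr L$ are uniformly bounded, so by G{\aa}rding's inequality its eigenvalues with nonpositive real part stay in a fixed compact set. By spectral perturbation theory \cite[Ch.~IV]{Ka}, $\mathscr L$ has one simple real eigenvalue $\tau$ near $0$, with projection $\Pi\to\Pi_0$, and all its other eigenvalues have positive real part.

Now apply $\Pi$ to the identity $\mathscr L(u',v')=s\la_\ga'(z,0)$. Both $\Pi(u',v')$ and $\Pi(z,0)$ tend to $(\psi,\zeta)$. Thus $\tau=(1+o(1))s\la_\ga'$.
\end{proof}

\begin{lemma}\label{le5.3}
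Assume {\rm(i)} or {\rm(ii)}. At the points where $\la_\ga'(s)=0$, one has $s^2\la_\ga''(s)=(2+o(1))h_2$.
\end{lemma}

\begin{proof}
At such a point, \eqref{5.4} and \eqref{5.1} give $s\leq Ch_1=o(h_2^{1/2})$. By H\"older's inequality and \eqref{5.2},
\[
\|\omega g_0(1-g_0)\|_r\leq\|\omega g_0(1-g_0)^2\|_1^{1/2}\,\big\|\sqrt{\omega(g_0-\chi)}\big\|_p=o(h_2^{1/2}).
\]
Therefore $\|f_1\|_r=o(h_2^{1/2})$, and Lemma \ref{le5.1} gives
\begin{equation}\label{5.7}
s+h_1+\|\xi\|_2=o(h_2^{1/2}).
\end{equation}
Let $\xi_2:=s^2z''$ and $v_2:=s^2v''$. Then $\int\xi_2\psi^*=0$ and
\[
s^2(zg)''=g^2\xi_2+2zg(1-g)^2-2g^2(1-g)\xi(2+\xi/z).
\]
Differentiating \eqref{5.5} twice and using $\la_\ga'=0$, we obtain
\begin{align}
M_1\xi_2&=s^2\la_\ga''z-2bvzg(1-g)^2+f_2-bzgv_2,\label{5.8}\\
M_2v_2&=2s^2v'(cg^2u'-dv')+scvg^2\big[2\xi+\xi_2-2(1-g)(u')^2/z\big],\label{5.9}
\end{align}
where
\[
f_2:=2bvg^2(1-g)\xi(2+\xi/z)-2sa\xi(2z+\xi)-2sbv'\big[g^2\xi-zg(1-g)\big].
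\]
By \eqref{2.1} and \eqref{5.6}, $|\xi|\leq Cz$ and $|v'|\leq C\te$. So \eqref{5.2} and \eqref{5.7} give
\[
\|f_2\|_1\leq C\big(h_2^{1/2}\|\xi\|_2+s\|\xi\|_2+sh_1\big)=o(h_2).
\]

Let $k:=\|c\psi g_0^2(1-g_0)\|_1=o(1)$. We claim that $sk=o(h_2)$. Under (ii) this follows from $s\leq Ch_1\leq Ch_2$. Under (i), enlarge $C$ so that $\{0<m<1/C\}$ is relatively compact in $\Om$. This set contributes at most $Ch_1$ to $k$, and $\{m\geq1/C\}$ contributes $O(1/t)$. Hence $sk\leq Ch_1^2=o(h_2)$, as claimed.

Theorem \ref{th2.1}(b), applied to \eqref{5.9}, and Lemma \ref{le5.1}, applied to \eqref{5.8}, now give
\[
\|v_2\|_1\leq o(h_2)+Cs\|\xi_2\|_1,\qquad\|\xi_2\|_1\leq C(h_2+\|v_2\|_1).
\]
Thus $\|v_2\|_1=o(h_2)$. The last estimate of Lemma \ref{le5.1}, applied to \eqref{5.8}, and \eqref{5.3} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5.1}]
(a) Let $\la_T^+$ be the largest critical value of $\la_\ga$, attained at $s$. By \eqref{5.4}, $s\asymp h_1(\ga s)$. As $\ga\uparrow\infty$, this forces first $\ga s\to\infty$ and then $s\to0$. By \eqref{5.4} again, $G_\ga'(s)=\mc A-h_1/s\to0$. If $s_*$ minimizes $G_\ga$, convexity gives
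\[
0\leq G_\ga(s)-G_\ga(s_*)\leq|G_\ga'(s)|(s+s_*)\leq\tfrac2{\mc A}|G_\ga'(s)|\,G_\ga(s).
\]
By Theorem \ref{th3.1}(c) and \eqref{4.1}, $(\la_T^+-\vp_0)/(\la_T-\vp_0)\to1$.

Let $\la\in(\la_T^+,\vp_0+\delta]$. The roots of $\la_\ga(s)=\la$ are simple. By \eqref{3.1} and \eqref{4.2} there are at least two, and the signs of $\la_\ga'$ at them alternate, starting with a negative one. A third root would produce a local maximum above $\la_T^+$, which is impossible. Now Theorem \ref{th3.1}(b) and Lemma \ref{le5.2} give (a).

(b) By Lemma \ref{le5.3}, every critical point of $\la_\ga$ is a nondegenerate minimum. Hence there is only one.

(c) Consider a sequence of coexistence states with $\ga_n\to\infty$ and $\la_n\in[\vp_0+\delta,\Phi)$. By Lemma \ref{le2.2}, along a subsequence, $\la_n\to\la_\infty$, while $z_n\to z_\infty\asymp\psi$ and $v_n\to v_\infty$ in $\mc C^1(\bar\Om)$. By \eqref{2.6}, we may also assume one of the following two cases.

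\emph{Case 1: $s_n\to s_\infty>0$.} Then $g_n\to\chi$ in $L^p(\Om)$. With $u_\infty:=s_\infty z_\infty$, the operators $\mf L_1+au_\infty+\chi bv_\infty-\la_\infty$ and $\mf L_2+dv_\infty-\chi cu_\infty-\mu$ have principal eigenvalue zero. The linearizations converge to a triangular operator, since $\chi b=0$ or $\chi c=0$. Its diagonal entries are these two operators plus $au_\infty$ and $dv_\infty$, so they have positive principal eigenvalues. As in Lemma \ref{le5.2}, the states are stable for large $n$.

States in $\mathscr D^+$ with $\la<\Phi$ have $t\geq\ga^{1/2}$, so by \eqref{2.6} they fall under Case 1. Together with (a), this proves the first assertion of (c). From now on we use the additional assumptions.

\emph{Case 2: $t_n\to t_\infty<\infty$.} Then $s_n\to0$, $g_n\to g_\infty:=1/(1+t_\infty mz_\infty)$ and $\la_\infty=\sigma_0[\mf L_1+b\te g_\infty]$. Suppose that the linearizations have nonzero kernel elements $(\xi_n,\eta_n)$. Since $M_2=S_2+O(s_n)$, we can normalize $\|\xi_n\|_\infty=1$, with $\eta_n$ bounded. Then $M_1\xi_n=O(s_n)$. Along a subsequence, $\xi_n$ converges to some $\xi_\infty\neq0$ in the kernel of $\mf L_1+b\te g_\infty^2-\la_\infty$. If $t_\infty>0$, this contradicts
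\[
\sigma_0[\mf L_1+b\te g_\infty^2]<\la_\infty<\Phi\leq\sigma_1[\mf L_1+\chi b\te]\leq\sigma_1[\mf L_1+b\te g_\infty^2].
\]
If $t_\infty=0$, then $\xi_\infty$ is a multiple of $z_\infty$. The operator $M_1$ is symmetric and $M_1z=saz^2-tbvmg^2z^2$. Hence
\[
\int bv_nmg_n^2z_n^2\xi_n=O(s_n/t_n)=O(1/\ga_n).
\]
This contradicts $\int b\te mz_\infty^3>0$.

Thus, for large $\ga$, all coexistence states with $\la\in[\vp_0+\delta,\Phi)$ are nondegenerate. Over compact subintervals they form a compact set, because $u\to0$ forces $\la\to\Phi$ when $\ga$ is fixed. So their number does not depend on $\la$, and by (a) it is two.
\end{proof}

The hypothesis of part (b) cannot be dropped.

\begin{proposition}\label{pr5.1}
Let $\mf L_1=\mf L_2=-\Delta$ with Neumann conditions, and let $a=d=\mu=1$. There are $b,c,m$, with $m^{-1}(0)$ a closed ball in $\Om$, and sequences $\ga_k\to\infty$ and $\la_k\to\vp_0$, for which \eqref{1.1} has at least four coexistence states.
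\end{proposition}

\begin{proof}
Fix a ball $\Om_0$ with $\bar\Om_0\subset\Om$. In $\Om\setminus\bar\Om_0$ take pairwise disjoint closed balls $D_k,E_k$, of radii $\asymp4^{-k}$, converging to a point of $\partial\Om_0$. Let $\ep_k:=\exp(-k!)$ and $\alpha:=2p+8$. Choose a continuous $m$ with $\|m\|_\infty=1$, vanishing exactly on $\bar\Om_0$, such that
\[
m=\ep_k^{\alpha+3}\ \text{ on }D_k,\qquad m=\ep_k^\alpha\ \text{ on }E_k.
\]
Let $b:=\hat b_0+\sum_{k\geq1}\hat b_k$ and $c:=\sum_{k\geq1}\hat c_k$. Here $\hat b_0,\hat b_k,\hat c_k$ are rescaled copies of one nonnegative bump function, supported in $\Om_0,D_k,E_k$, with integrals $1,\ep_k^{2p},\ep_k$, respectively. Both series converge uniformly. Since $S_2$ is symmetric,
\[
K(t)=\sum_k\int\hat c_k\te\psi g_0^2\zeta^*,\qquad\zeta^*:=S_2^{-1}(\hat b_0\psi\psi^*)\asymp1.
\]
Put $K_k:=\int\hat c_k\te\psi\zeta^*\asymp\ep_k$, and define $\ga_k\asymp\ep_k^{5-2\alpha}$ by
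\[
\ga_k\int\hat b_km\te\psi^2\psi^*=\mc A+K_k/2.
\]

Let $\ga=\ga_k$ and $t_k^-\leq t\leq t_k^+$, where $t_k^-:=\ep_k^{1-\alpha}$ and $t_k^+:=\ep_k^{-1-\alpha}$. On the balls of index $j<k$ we use $g_0\leq C/(tm)$ and $\ep_{k-1}=\ep_k^{1/k}$. On those of index $j>k$ we use $g_0\leq1$ and $\ep_{k+1}=\ep_k^{k+1}$. All these balls together contribute $O(\ep_k^2)$ to $K(t)$ and to
\[
h_1/s=\ga_k\int bm\te\psi^2\psi^*g_0^2.
\]
The same bounds give $\int b(g_0-\chi)=O(\ep_k^{2p})$. As $s=O(\ep_k^{\alpha-6})$, it follows that $\rho=O(\ep_k^2)$. On $D_k$ we have $tm\leq\ep_k^2$, so $h_1/s=\mc A+K_k/2+O(\ep_k^2)$. On $E_k$ we have $t_k^-m=\ep_k$ and $t_k^+m=1/\ep_k$. Hence $K(t_k^-)=K_k+o(\ep_k)$ and $K(t_k^+)=o(\ep_k)$. By \eqref{5.4}, for large $k$,
\[
\la_{\ga_k}'(t_k^-/\ga_k)=\tfrac12K_k+o(\ep_k)>0,\qquad\la_{\ga_k}'(t_k^+/\ga_k)=-\tfrac12K_k+o(\ep_k)<0.
\]
So $\la_{\ga_k}$ has an interior maximum between these two points, and its value tends to $\vp_0$. By \eqref{3.1}, any slightly smaller value $\la_k$ is attained at least four times.
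\end{proof}

\section{An example with a gap in the coexistence range}\label{sec6}

In this section $\Om$ is any bounded $\mc C^2$ domain, and $\mf L_1=\mf L_2=-\Delta$ with Neumann conditions.

\begin{theorem}\label{th6.1}
There are $\mu,\ga>0$, coefficients satisfying \eqref{1.2}, and numbers $\la_1,\la_2$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $c\not\equiv0$, $\|m\|_\infty=1$, and $m^{-1}(0)$ is a closed ball contained in $\Om$.
\item[\rm(b)] The bifurcation at $\Phi$ is subcritical with nonzero slope, and $\la_1<\la_2<\la_T<\Phi$.
\item[\rm(c)] Problem \eqref{1.1} has a coexistence state for $\la=\la_1$ and none for $\la=\la_2$.
\end{enumerate}
In particular, the set of coexistence states has a compact component to the left of $\la_T$.
\end{theorem}

We first create the gap in a nonlocal problem where the predator density is a constant. This is a shadow system in the sense of Nishiura \cite{Ni}. The gap comes from a resonance with the first positive Neumann eigenvalue $\sigma_1$ of $-\Delta$.

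Let $\phi$ be an eigenfunction for $\sigma_1$ with $\max\phi=\|\phi\|_\infty=1/2$, and pick $x_0\in\Om$ with $\phi(x_0)>1/4$. Set
\[
\la_1:=\tfrac8{10}\sigma_1,\quad\la_2:=\tfrac9{10}\sigma_1,\quad U_1:=\tfrac98+\tfrac12\phi,\quad U_2:=1+\phi,\quad h:=\tfrac{\sigma_1}{10}(9-\phi).
\]
The three functions are positive in $\bar\Om$, and
\begin{equation}\label{6.1}
(\Delta+\la_1)U_1=h=(\Delta+\la_2)U_2,\qquad\vartheta:=U_1(x_0)/U_2(x_0)<1.
\end{equation}
For $\ep\in(0,1)$, put
\[
a:=\frac{\ep h}{U_2^2},\qquad b:=\frac h{\ep U_2},\qquad\mc M_0:=\frac1{\ep U_2}.
\]
The nonlocal problem, for $u\in W_1$ and $V\in\R$, is
\begin{equation}\label{6.2}
-\Delta u=\la u-au^2-\frac{bVu}{1+\mc M_0u},\qquad V=1+\frac{u(x_0)}{U_2(x_0)}.
\end{equation}
Its first equation can be written as
\begin{equation}\label{6.3}
(\Delta+\la)u=hF(u/U_2),\qquad F(\eta):=\ep\eta^2+\frac{V\eta}{\ep+\eta}.
\end{equation}

\begin{lemma}\label{le6.1}
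For sufficiently small $\ep>0$, problem \eqref{6.2} has a nondegenerate positive solution $(u_*,V_*)$ at $\la=\la_1$, and no positive solution at $\la=\la_2$.
\end{lemma}

\begin{proof}
Near a function $u$ that is positive in $\bar\Om$, \eqref{6.3} depends smoothly on $\ep$ up to $\ep=0$, where it becomes $(\Delta+\la)u=Vh$. At $\la=\la_1$ and $\ep=0$, the problem is affine and equivalent to $u=VU_1$, $V=1+\vartheta V$. Its solution is unique, nondegenerate and positive. The implicit function theorem gives the first assertion.

For the second we use a weighted form of the classical Poincar\'e inequality argument (cf.\ \cite{CHS}). Let $(u,V)$ be a positive solution at $\la=\la_2$. Put
\[
\eta:=u/U_2,\qquad\bar\eta:=\int hu\Big/\!\int hU_2,\qquad w:=u-\bar\eta U_2=U_2(\eta-\bar\eta),
\]
so that $\int hw=0$. Consider the symmetric form $\mc Q(f,\tilde f):=\int(\la_2f\tilde f-\nabla f\cdot\nabla\tilde f)$. By \eqref{6.1}, $\mc Q(U_2,U_2)>0$ and $\mc Q(U_2,w)=0$. Since $F$ is increasing,
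\[
\mc Q(w,w)=\int hw\,(F(\eta)-\bar\eta)=\int hU_2(\eta-\bar\eta)\big(F(\eta)-F(\bar\eta)\big)\geq0.
\]
If $w\neq0$, then $\mc Q$ is nonnegative on the plane spanned by $U_2$ and $w$. This plane contains a nonzero function of mean zero, and on it $\mc Q$ is negative because $\la_2<\sigma_1$. Hence $w=0$. So $\eta$ is a positive constant, $V=1+\eta$, and
\[
\eta=F(\eta)=\ep\eta^2+\frac{1+\eta}{\ep+\eta}\,\eta>\eta,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th6.1}]
Fix $\ep$ as in Lemma \ref{le6.1}. For small $r>0$, let $B_r$ be the ball of center $x_0$ and radius $r$. Choose a continuous function $j_r$, supported in $B_r$, with $0\leq j_r\leq Cr^{-N}$ and $\int j_r=|\Om|/U_2(x_0)$. Take
\[
\mu=d:=r^{N+1},\qquad c:=r^{N+1}j_r,\qquad\ga m:=\mc M.
\]
Here $\mc M\geq0$ is any continuous function that vanishes exactly on $\bar B_r$ and equals $\mc M_0$ outside $B_{2r}$. Then $\te=1$, and \eqref{1.1} becomes
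\begin{equation}\label{6.4}
-\Delta u=\la u-au^2-\frac{buv}{1+\mc Mu},\qquad-\Delta v=r^{N+1}v(1-v+j_ru).
\end{equation}
By \eqref{6.1},
\begin{equation}\label{6.5}
\Phi=\sigma_0[-\Delta+b]>\sigma_0[-\Delta+h/U_2]=\la_2.
\end{equation}
We prove (c) for all small $r$, uniformly in the choice of $\mc M$, and then choose $\mc M$.

\emph{Nonexistence at $\la_2$.} Suppose that there are coexistence states $(u_n,v_n)$ at $\la=\la_2$, for some $r_n\to0$ and some functions $\mc M_n$ as above. By comparison, $u_n\leq\la_2/\min a$ and $1\leq v_n\leq Cr_n^{-N}$. Thus $\hat v_n:=v_n/\|v_n\|_\infty$ satisfies $|\Delta\hat v_n|\leq Cr_n$, and so $\hat v_n\to1$ uniformly. Integrating the second equation of \eqref{6.4} gives
\[
\|v_n\|_\infty\int\hat v_n^2=\int\hat v_n(1+j_{r_n}u_n).
\]
Hence $v_n$ is bounded, and then $u_n$ is bounded in $W_1$. Along a subsequence, $u_n\to u\geq0$ in $\mc C^1(\bar\Om)$. The same identity shows that $v_n\to V:=1+u(x_0)/U_2(x_0)$ uniformly. Since $|B_{2r_n}|\to0$, the pair $(u,V)$ solves \eqref{6.2}. By Lemma \ref{le6.1} and the strong maximum principle, $u=0$ and $V=1$. But then a subsequence of $u_n/\|u_n\|_\infty$ converges to a nonnegative eigenfunction of $-\Delta+b$ with eigenvalue $\la_2$. This contradicts \eqref{6.5}.

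\emph{Existence at $\la_1$.} Write $v=V+\tilde v$, with $V\in\R$ and $\int\tilde v=0$, and let $E:=v(1-v+j_ru)$. The second equation of \eqref{6.4} is equivalent to
\[
\int E=0,\qquad-\Delta\tilde v=r^{N+1}\Big(E-\frac1{|\Om|}\int E\Big).
\]
Thus \eqref{6.4} takes the form $\mc F_r(u,V,\tilde v)=0$. The map $\mc F_r$ is defined near $(u_*,V_*,0)$ in $W_1\times\R\times W_2$ and has values in $L^p\times\R\times L^p$, where both third factors are restricted to functions of mean zero.

As $r\downarrow0$, $\mc F_r$ and its first derivative converge uniformly to a map $\mc F_0$ and its derivative. The equation $\mc F_0=0$ consists of the first equation of \eqref{6.4} with $\mc M=\mc M_0$, together with
\[
\int v(1-v)+|\Om|\frac{u(x_0)v(x_0)}{U_2(x_0)}=0,\qquad-\Delta\tilde v=0.
\]
Indeed, $r^{N+1}j_r\to0$ uniformly, and $\int j_rf\to|\Om|f(x_0)/U_2(x_0)$ uniformly on bounded sets of $\mc C^1(\bar\Om)$. Moreover, the prey equation is modified only on $B_{2r}$, where $u/(1+\mc Mu)$ and its $u$-derivative are bounded independently of $\mc M$.

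By Lemma \ref{le6.1}, $(u_*,V_*,0)$ is a zero of $\mc F_0$ with invertible derivative $D$. For small $r$, the map $I-D^{-1}\mc F_r$ is therefore a contraction of a small closed ball about this point. Its fixed point is a coexistence state.

\emph{The direction of bifurcation.} Fix $r$ so small that both conclusions hold. Let $w_1>0$ be the principal eigenfunction of $-\Delta+b$ with $\|w_1\|_2=1$, and let $v_1:=S_2^{-1}(cw_1)$. Neither depends on $\mc M$. By the theorem of Crandall and Rabinowitz \cite{CR}, applied as in \cite[Th.~3.2]{LM24}, the coexistence states near $(\Phi,0,1)$ form an arc
\[
u=\tau w_1+O(\tau^2),\qquad v=1+\tau v_1+O(\tau^2),\qquad\tau>0.
\]
Since $\la=\sigma_0[-\Delta+au+bv/(1+\mc Mu)]$ along it,
\[
\la=\Phi+\tau\int(aw_1+bv_1-b\mc Mw_1)w_1^2+O(\tau^2).
\]
Choose $\mc M$ so large on a ball inside $B_{2r}\setminus\bar B_r$ that the integral is negative. Then $\la_T<\Phi$. Setting $\ga:=\|\mc M\|_\infty$ and $m:=\mc M/\ga$ gives (a).

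Finally, $\bar{\mathscr C}_\ga$ is connected, contains a point with $\la=\Phi>\la_2$, and has no point with $\la=\la_2$. Its part with $\la\leq\Phi$ is compact by Lemma \ref{le2.2}. Hence $\la_T>\la_2$. The component of the state found at $\la_1$ lies in $\{\la<\la_2\}$. It is compact by Lemma \ref{le2.2} and \eqref{6.5}.
\end{proof}

In the last step, $\|\mc M\|_\infty$ can be any sufficiently large number, with $a,b,c,d,\mu$ unchanged. So the constant $\ga_0$ of Theorem \ref{th4.1} must depend on the shape of $m$, even when $\|m\|_\infty=1$ and $m^{-1}(0)$ is prescribed.

\end{document}
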